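\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, fullpage}

\newcommand\fg{\mathfrak g}
\newcommand\fq{\mathfrak q}
\newcommand\ft{\mathfrak t}
\newcommand\gl{\mathfrak{gl}}
\newcommand\Sl{\mathfrak{sl}}
\newcommand\psl{\mathfrak{psl}}
\newcommand\so{\mathfrak{so}}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand{\inprod}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
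\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[equation]{Remarks}

\thanks{2020 {\it Mathematics Subject Classification}. 20G15, 20G07, 20C20.}
\keywords{$G$-complete reducibility, adjoint module, bad characteristic}

\title[Complete Reducibility and the Adjoint Module]
{Complete Reducibility and the Adjoint Module\\ in Bad Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a subgroup of a reductive algebraic group $G$ in characteristic
$p>0$, and suppose that $\Lie G$ is a semisimple $H$-module. Bate, Martin,
R\"ohrle and Tange proved that $H$ is $G$-completely reducible if $G$ is
connected, $p$ is good and certain factors of type $A$ are excluded, and they
asked whether these hypotheses are needed. We prove that the conclusion holds
for every $p$, and for non-connected $G$ as well, whenever the derived group
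of $G^0$ is simply connected or adjoint. For connected $G$ we also treat all
other isogeny types, apart from three families of classical groups of rank at
least $9$. In particular, no hypothesis is needed for the exceptional groups.
For the three remaining families we reduce the question to two explicit
problems about finite quasi-simple groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $G$ be a reductive algebraic group, not necessarily connected, over an
algebraically closed field $k$ of characteristic $p>0$. Following Serre
\cite{serre2}, one calls a subgroup $H$ of $G$ \emph{$G$-completely reducible}
($G$-cr) if each parabolic subgroup containing $H$ has a Levi subgroup
containing $H$; see Subsection \ref{subsec:gcr} for non-connected $G$.
For $G=\GL(V)$ this says that $V$ is a semisimple $H$-module. A general
reductive group has no natural module, but it does have the adjoint module
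$\fg=\Lie G$. This paper is concerned with the following question: if $\fg$ is
a semisimple $H$-module, must $H$ be $G$-completely reducible?

For connected $G$, Serre showed that the answer is yes if $p>2h-2$, where $h$
is the Coxeter number \cite[Cor.~5.5]{serre2}. Bate, Martin and R\"ohrle showed
that it is yes if $H$ is separable in $G$, that is, if the scheme-theoretic
centralizer of $H$ is smooth \cite[Thm.~3.46]{BMR}. Together with Tange they
proved that all subgroups are separable when $G$ is connected and $p$ is very
good, which settles that case \cite[Thms.~1.2 and 1.7]{BMRT}.

To state their strongest result, let us say that a simple group $G$ is of
\emph{intermediate type} if neither of the isogenies
$G_{\rm sc}\to G\to G_{\rm ad}$ is separable (cf.\ \cite{hogeweij}). Such a
group is of type $A_{n-1}$ with $p^2\mid n$, or else $p=2$ and it is $\SO_{2n}$
or a half-spin group. We write $DG$ for the derived group of $G$.

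\begin{thm}[{\cite[Thm.~4.4]{BMRT}}]
\label{thm:BMRT}
Suppose that $G$ is connected, that $p$ is good for $G$ and that no simple
factor of $G$ is of intermediate type. Then every subgroup of $G$ that is
semisimple on $\Lie DG$ is $G$-completely reducible.
\end{thm}

It is left open in \cite[Rem.~4.6(iii)]{BMRT} whether any of the three
hypotheses is necessary. Separability cannot decide this: Herpel determined
exactly when all centralizers in a connected reductive group are smooth, and
non-separable subgroups exist in every bad characteristic \cite{herpel}.
There are two criteria that apply for all $p$, but both ask for
semisimplicity on further modules. In \cite[Thm.~4.1]{BMRT} these are the
modules $\Lie M_{\rm ad}$ for all reductive overgroups $M$ of $H$ of maximal
rank, and in \cite[Thm.~1.4]{BHMR} the module is $V\otimes V^*$ for a
non-degenerate $G$-module $V$. Versions of the adjoint criterion for relative
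complete reducibility are given in \cite{GLR}. As far as we know,
Theorem \ref{thm:BMRT} has remained the best answer to the question itself.

Our first main result removes both the restriction on $p$ and the
connectedness hypothesis for simply connected and adjoint groups; compare
\cite[Cor.~4.5]{BMRT}.

\begin{thm}
\label{thm:main}
Let $G$ be a reductive group such that $D(G^0)$ is simply connected or adjoint,
and let $p$ be arbitrary. Then every subgroup of $G$ that is semisimple on
$\Lie D(G^0)$ is $G$-completely reducible.
\end{thm}

For connected groups we can also allow some factors of intermediate type. The
next result contains Theorem \ref{thm:BMRT}.

\begin{thm}
\label{thm:conn}
Let $G$ be connected reductive. Suppose that none of the following is a simple
factor of $G$:
\begin{itemize}
\item[(a)] a group of intermediate type $A_{n-1}$ with $n\ge 12$;
\item[(b)] $\SO_{2n}$ with $p=2$ and $n\ge 9$;
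\item[(c)] a half-spin group of type $D_n$ with $p=2$, $4\mid n$ and $n\ge 12$.
\end{itemize}
Then every subgroup of $G$ that is semisimple on $\Lie DG$ is $G$-completely
reducible.
\end{thm}

So the question has a positive answer, in all characteristics, for every
connected reductive group whose simple factors have rank at most $8$.
We have not been able to decide whether the groups in (a)--(c) are true
exceptions. We can, however, say exactly what a counterexample would require.

\begin{thm}
\label{thm:reduction}
The conclusion of Theorem \ref{thm:conn} holds for all connected reductive
groups over $k$ if and only if neither of the following exists:
\begin{itemize}
\item[(A)] a finite quasi-simple group $H$ and a non-split extension $V$ of two
simple $kH$-modules of dimensions prime to $p$, such that $p^2\mid\dim V$ and
$\psl(V)$ is semisimple;
\item[(B)] for $p=2$, a finite non-abelian simple subgroup $H$ of some $\SO(V)$
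such that $\Lambda^2V$ is semisimple, and such that $V$ has a simple totally
singular submodule of odd dimension $\frac12\dim V$ with no $H$-stable totally
singular complement.
\end{itemize}
\end{thm}

We take one idea from the proof of \cite[Thm.~4.1]{BMRT}: semisimplicity
provides $H$-fixed semisimple elements of $\fg$, and one can pass to their
centralizers $M$. The difficulty is that $H$ need not be semisimple on
$\Lie M_{\rm ad}$, so one cannot simply repeat the step. Instead we first reduce
to the case that $H$ is finite and perfect (Section \ref{sec:perfect}), which
forces $H$ into the identity components of these centralizers. We then show
that the descent can stop only at a root subsystem satisfying a strong
divisibility condition (Section \ref{sec:overgroups}). In an adjoint simply
laced group this condition leaves just $A_7\subset E_7\subset E_8$ for $p=2$
and $A_8\subset E_8$ for $p=3$. These two cases are eliminated in
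Section \ref{sec:classical}, where we study the classical groups; here we use
the known list of representations of finite simple groups of degree at most
$8$, and hence the classification of finite simple groups. The theorems above
are proved in Section \ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Notation}
Subgroups of algebraic groups are closed, and modules are finite-dimensional
over $k$. The \emph{simple factors} of $G$ are the simple normal subgroups of
$G^0$. For a maximal torus $T$ of $G$ we write $\ft=\Lie T$, we let $X(T)$ and
$Y(T)$ be the groups of characters and cocharacters, and we let $\Phi$ be the
root system of $G$. A root $\alpha$ has coroot $\alpha^\vee$ and root subgroup
$U_\alpha$. If $p\mid\dim V$, then $\psl(V)=\Sl(V)/k\cdot 1$. The group $\SO(V)$
is the identity component of the orthogonal group of a non-degenerate quadratic
space $V$.

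We use without comment Clifford's theorem that a semisimple module is
semisimple for every normal subgroup. We also need two elementary facts.

\begin{lem}
\label{lem:modules}
Let $H$ be a group.
\begin{itemize}
\item[(a)] Suppose that $E=E_1\oplus\dots\oplus E_t$ is a semisimple $H$-module
and that $H$ permutes the $E_i$ transitively. Then $E_1$ is semisimple for its
stabilizer $H_1$.
\item[(b)] If $W$ is a simple $H$-module and $\gl(W)$ is semisimple, then
$p\nmid\dim W$.
\end{itemize}
\end{lem}

\begin{proof}
(a). Let $F$ be an $H_1$-submodule of $E_1$. Take an $H$-equivariant projection
of $E$ onto the sum of the $H$-translates of $F$, and follow it by the
projection to $E_1$. This gives an $H_1$-equivariant projection $E_1\to F$.

(b). The trace map $\gl(W)\to k$ splits, so some $H$-endomorphism of $W$ has
non-zero trace. By Schur's Lemma it is a scalar.
\end{proof}

\subsection{$G$-Complete Reducibility}
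\label{subsec:gcr}
For a cocharacter $\lambda$ of $G$, let $P_\lambda$ be the group of $g\in G$ for
which $\lim_{a\to0}\lambda(a)g\lambda(a)^{-1}$ exists, and let $L_\lambda$ be the
centralizer of $\lambda(k^*)$. Then $P_\lambda=R_u(P_\lambda)\rtimes L_\lambda$.
A subgroup $H$ is $G$-cr if, whenever $H\subseteq P_\lambda$, some
$R_u(P_\lambda)$-conjugate of $L_\lambda$ contains $H$ \cite[Sec.~6]{BMR}.
It is convenient to rephrase this in terms of actions.

\begin{defn}
Let a group $H$ act by automorphisms on a connected reductive group $G$. An
$H$-stable parabolic subgroup of $G$ is \emph{$H$-split} if it has an $H$-stable
Levi subgroup. We say that $H$ is \emph{completely reducible on $G$} if all
$H$-stable parabolic subgroups of $G$ are $H$-split.
\end{defn}

For a subgroup of a connected group $G$, acting by conjugation, this is the
same as being $G$-cr. Recall that $R_u(P)$ acts simply transitively on the Levi
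subgroups of a parabolic subgroup $P$.

\begin{lem}
\label{lem:noncon}
A subgroup $H$ of $G$ that is completely reducible on $G^0$ is $G$-cr.
\end{lem}

\begin{proof}
Let $H\subseteq P_\lambda$. After conjugating $\lambda$ by an element of
$R_u(P_\lambda)$, we may assume that $H$ normalizes $L_\lambda^0$. The normalizer
of $L_\lambda^0$ in $P_\lambda$ contains $L_\lambda$ and meets $R_u(P_\lambda)$
trivially, so it equals $L_\lambda$.
\end{proof}

Isogenies of connected reductive groups induce bijections on parabolic
subgroups and on their Levi subgroups, so they do not affect complete
reducibility. Suppose that $H$ acts on a connected reductive group with simple
factors $G_i$, and let $H_i$ be the stabilizer of $G_i$. Then for an $H$-stable
parabolic subgroup $P$ we have
\begin{equation}
\label{eqn:factors}
P \text{ is $H$-split}\iff P\cap G_i \text{ is $H_i$-split for all } i.
\end{equation}
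For the implication from right to left, choose an $H_i$-stable Levi subgroup of
$P\cap G_i$ for one $G_i$ in each $H$-orbit and transport it to the other
factors using $H$.

\subsection{The Adjoint Module}
\label{subsec:adjoint}
We record some standard facts (cf.\ \cite{hogeweij}).
\begin{itemize}
\item[(L1)] If $G$ is simple and simply laced, then $\Lie G_{\rm sc}$ and
$\Lie G_{\rm ad}$ are dual $G_{\rm sc}$-modules. Indeed, the invariant form on
the complex Lie algebra for which coroots have square length $2$ pairs the two
Chevalley $\ZZ$-forms perfectly.
\item[(L2)] If $G$ is simple of type $A_{n-1}$ and $p\mid n$, then $\psl_n$ is a
composition factor of $\fg$. If $p^2\mid n$, then
$\Lie(\SL_n/\mu_p)\cong k\oplus\psl_n$.
\item[(L3)] If $p=2$ and $\dim V$ is even, then $\Lie\SO(V)\cong\Lambda^2V$.
\end{itemize}

\section{Reduction to Finite Perfect Groups}
\label{sec:perfect}

\begin{lem}
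\label{lem:finite}
Let $H$ be a subgroup of $G$ which is semisimple on a rational $G$-module $E$
and is not completely reducible on $G^0$. Then some finite subgroup of $H$ has
the same two properties.
\end{lem}

\begin{proof}
By \cite[Lem.~2.3]{BMRT}, there is a chain $F_1\subseteq F_2\subseteq\cdots$ of
finite subgroups of $H$ with dense union. For large $i$, the groups $F_i$ and
$H$ span the same subalgebra of $\End E$, so $E$ is $F_i$-semisimple. Let $P$ be
an $H$-stable parabolic subgroup of $G^0$ that is not $H$-split, and let $L$ be
a Levi subgroup of $P$. The closed sets
$\{u\in R_u(P)\mid F_i \text{ normalizes } uLu^{-1}\}$ form a descending chain
with empty intersection. So they are empty for large $i$.
\end{proof}

Recall that a finite group is \emph{$p$-solvable} if it has a normal series in
which each factor is a $p$-group or has order prime to $p$.

\begin{prop}
\label{prop:solvable}
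Let $G$ be connected, and let $H$ be a finite group which acts on $G$ by
automorphisms and is semisimple on $\fg$. Let $N$ be a normal subgroup of $H$
with $H/N$ $p$-solvable. If $N$ is completely reducible on $G$, then so is $H$.
\end{prop}

\begin{proof}
By induction we may assume that $H/N$ is a $p$-group or has order prime to $p$.
Let $P$ be an $H$-stable parabolic subgroup and let $L$ be an $N$-stable Levi
subgroup of $P$. Let $C$ be the group of $N$-fixed points in $R_u(P)$. Then $C$
acts simply transitively on the set of $N$-stable Levi subgroups of $P$, and
$H/N$ acts compatibly on $C$ and on this set. So the obstruction to finding an
$H$-stable Levi subgroup lies in $H^1(H/N,C)$. Since $C$ is nilpotent of
$p$-power exponent, $H^1(H/N,C)$ is trivial if $|H/N|$ is prime to $p$.

Now let $H/N$ be a $p$-group, and put $K=C_G(N)^0$. By Lemma \ref{lem:noncon},
$N$ is $(G\rtimes N)$-cr, so $K$ is reductive
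\cite[Prop.~3.12 and Sec.~6.3]{BMR}. Write $P=P_\lambda$ and $L=L_\lambda$.
Replacing $\lambda$ by the sum of its $N$-translates in $Y(Z(L)^0)$, we may
assume that $\lambda$ is a cocharacter of $K$. Then $\lambda$ contracts $C$ to
the identity, so $C$ is connected and $C\subseteq K$. Moreover,
$Q:=P_{-\lambda}\cap K$ is a parabolic subgroup of $K$.

The space $\fg^N$ is a semisimple module for the $p$-group $H/N$, so $H$ acts
trivially on it, and hence on $\Lie K$. A Borel subgroup of $K$ is the
normalizer of its Lie algebra \cite[IV.14.1 Cor.~2]{borel}. Thus $H$ stabilizes
every Borel subgroup of $K$, and therefore it stabilizes $Q$. Let $h\in H$, and
write $h(L)=uLu^{-1}$ with $u\in C$. Then $h(P_{-\lambda})=uP_{-\lambda}u^{-1}$,
so $Q=h(Q)=uQu^{-1}$. It follows that $u\in Q\cap R_u(P)=\{1\}$. Hence $L$ is
$H$-stable.
\end{proof}

\begin{defn}
Let $G$ be simple. A \emph{counterexample for $G$} is a finite group acting on
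$G$ by automorphisms which is semisimple on $\fg$ but not completely reducible
on $G$.
\end{defn}

\begin{cor}
\label{cor:perfect}
If there is a counterexample for the simple group $G$, then there is one which
is a perfect subgroup of $G$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:solvable}, the last term of the derived series of a
counterexample is again a counterexample. It acts by inner automorphisms, since
the outer automorphism group of $G$ is solvable. Take the preimage in $G$ of its
image in $G/Z(G)$, and pass to the derived group.
\end{proof}

\section{Minimal Overgroups of Maximal Rank}
\label{sec:overgroups}

In this section $G$ is simple and $H$ is a finite perfect subgroup of $G$ which
is a counterexample for $G$. Fix a parabolic subgroup $P\supseteq H$ that is not
$H$-split. Consider the connected reductive subgroups of $G$ which contain $H$,
which contain a maximal torus of $P$, and whose roots form a closed subsystem of
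the root system of $G$. The group $G$ is one of them. Let $M$ be one of least
dimension.

Let $T$ be a maximal torus of $P$ contained in $M$, put $X=X(T)$, and let
$\Psi\subseteq\Phi$ be the root system of $M$. Write $P=P_\lambda$ with
$\lambda\in Y(T)$, and put
\[
Q=P\cap M,\qquad \fq=\Lie Q,\qquad
\Psi_0=\{\alpha\in\Psi\mid\inprod{\alpha,\lambda}=0\}.
\]
The group $Q$ is a parabolic subgroup of $M$. It is not $H$-split, because each
of its Levi subgroups lies in a Levi subgroup of $P$.

\begin{lem}
\label{lem:central}
Every $H$-fixed semisimple element $x$ of $\fq$ is fixed by $M$.
\end{lem}

\begin{proof}
The element $x$ is tangent to a maximal torus of $Q$
\cite[Prop.~IV.11.8]{borel}. The assertion does not involve $T$, so we may
assume that $x\in\ft=Y(T)\otimes k$. The subspace of $H$-fixed elements of $\ft$
is stable under the $p$-th power map, so it is defined over $\mathbb F_p$. Thus
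we may assume that $x=d\mu(1)$ for some $\mu\in Y(T)$.

Let $\mathcal W$ be the Weyl group of $M$ and let $\mathcal W_x$ be the
stabilizer of $x$. By \cite[Lem.~3.7]{steinberg}, the group $C_M(x)^0$ is
reductive with the closed root system
$\Psi_x=\{\alpha\in\Psi\mid\inprod{\alpha,\mu}\in p\ZZ\}$, and
$C_M(x)/C_M(x)^0\cong\mathcal W_x/\mathcal W(\Psi_x)$. Since $\mathcal W$ acts
trivially on $Y(T)/\ZZ\Psi^\vee$, the map
\[
\mathcal W_x\to Y(T)/\ZZ\Psi^\vee,\qquad w\mapsto (w\mu-\mu)/p,
\]
is a homomorphism. An element $w$ of its kernel is the linear part of an element
of the affine Weyl group $\ZZ\Psi^\vee\rtimes\mathcal W$ that fixes $\mu/p$. The
stabilizer of a point in the affine Weyl group is generated by the reflections
that it contains \cite[Ch.~V, \S3.3]{bou}, so $w\in\mathcal W(\Psi_x)$.
Hence $C_M(x)/C_M(x)^0$ is abelian. As $H$ is perfect, it lies in $C_M(x)^0$,
and the minimality of $M$ gives $C_M(x)^0=M$.
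\end{proof}

The following divisibility condition is the key step.

\begin{prop}
\label{prop:divisible}
Let $\chi\in\ZZ\Psi$, and suppose that $\inprod{\chi,\alpha^\vee}\in p\ZZ$ for
all $\alpha\in\Psi_0$. Then $\chi\in pX$.
\end{prop}

\begin{proof}
Let $f$ be the linear form on $\fq$ which equals $d\chi$ on $\ft$ and vanishes on
the root spaces. We claim that $f$ is $Q$-invariant. It is clearly
$T$-invariant. Let $u\in U_\alpha\subseteq Q$ and let $y\in\fq$ have weight
$\beta$. Then $\Ad u(y)-y$ is a sum of vectors of weights $\beta+i\alpha$ with
$i\ge1$. The weight $0$ occurs only if $\beta=-\alpha$. In that case
$\alpha\in\Psi_0$, and the component of weight $0$ is a multiple of
$d\alpha^\vee(1)$, which is killed by $d\chi$. This proves the claim. Every
nilpotent element of $\fq$ is $Q$-conjugate to a sum of root vectors
\cite[IV.14.25--26]{borel}, so $f$ vanishes on nilpotent elements.

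Suppose that $\chi\notin pX$. Then $f\ne0$. Since $\fq$ is a semisimple
$H$-module, there is an $H$-fixed $y\in\fq$ with $f(y)\neq0$. Its semisimple
part $x$ is an $H$-fixed element of $\fq$, and $f(x)=f(y)\neq0$. By
Lemma \ref{lem:central}, $M$ fixes $x$. So $x\in\ft$ and $d\alpha(x)=0$ for all
$\alpha\in\Psi$. As $\chi\in\ZZ\Psi$, we get $f(x)=d\chi(x)=0$, a contradiction.
\end{proof}

By \eqref{eqn:factors}, there is a simple factor $M_1$ of $M$ such that
$Q\cap M_1$ is not $H$-split. Since $\Lie M_1$ is a submodule of $\fg$, the group
$H$ is a counterexample for $M_1$. Let $\Psi_1$ be the root system of $M_1$.

\begin{cor}
\label{cor:subsystems}
With the notation above, the following hold.
\begin{itemize}
\item[(a)] If $G$ is simply laced and adjoint, then $G$ has type $E_7$ or $E_8$,
and $(\Psi_1,p)$ is $(A_7,2)$ or $(A_8,3)$.
\item[(b)] If $p=2$ and $G$ is a half-spin group of type $D_n$, then $\Psi_1$ has
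type $A_{n-1}$.
\item[(c)] If $G$ has type $F_4$ or $G_2$, then $\Psi_1$ is of classical type and
rank at most $4$.
\end{itemize}
\end{cor}

\begin{proof}
First let $G$ be any simply laced group. The Cartan matrix defines a symmetric
bilinear form on $R=\ZZ\Psi_1/p\ZZ\Psi_1$. We claim that
\begin{equation}
\label{eqn:radical}
0\neq\rad R=\ker(R\to X/pX).
\end{equation}
As $Q\cap M_1\neq M_1$, the roots in $\Psi_0\cap\Psi_1$ span a proper subspace
$R_0$ of $R$, so $R_0^\perp\neq0$. By Proposition \ref{prop:divisible},
$R_0^\perp$ lies in the kernel of $R\to X/pX$. This kernel lies in $\rad R$,
and $\rad R\subseteq R_0^\perp$. The claim follows.

(a). Here $X=\ZZ\Phi$. The set $\Phi_1=\Phi\cap\QQ\Psi_1$ is the root system of a
Levi subgroup, so $\ZZ\Phi_1=X\cap\QQ\Psi_1$. Hence the kernel in
\eqref{eqn:radical} is isomorphic to the subgroup of $\ZZ\Phi_1/\ZZ\Psi_1$ killed
by $p$. So $\Psi_1$ is a proper irreducible subsystem of full rank in the
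irreducible simply laced system $\Phi_1$. By \cite{BdS}, the pair
$(\Psi_1,\Phi_1)$ is $(A_7,E_7)$, $(A_8,E_8)$ or $(D_8,E_8)$, and
$\ZZ\Phi_1/\ZZ\Psi_1$ has order $2$, $3$ or $2$, respectively. In the last case
$p=2$ and $\rad R$ has dimension $2$, contrary to \eqref{eqn:radical}.

(b). In the usual coordinates
$X=\ZZ\Phi+\ZZ\cdot\frac12(\varepsilon_1+\dots+\varepsilon_n)$, with $n$ even.
An irreducible subsystem involving exactly $m$ coordinates is either the full
system $D_m$ on these coordinates or, up to sign changes, the standard system
$A_{m-1}$. In the first case some $2\varepsilon_i$ represents an element of
$\rad R$. This contradicts \eqref{eqn:radical}, since $\varepsilon_i\notin X$.
In the second case $m$ is even because $\rad R\ne0$, and $\rad R$ contains the
class of a vector with $m$ coordinates $\pm1$ and all others $0$. Such a vector
lies in $2X$ only if $m=n$.

(c). Here $X=\ZZ\Phi$ is the full weight lattice. If $M=G$, then for a suitable
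base some fundamental weight is orthogonal to $\Psi_0$. It does not lie in $pX$,
contrary to Proposition \ref{prop:divisible}. So $\Psi\neq\Phi$, and the
components of a proper subsystem of $F_4$ or $G_2$ are classical.
\end{proof}

\section{The Classical Groups}
\label{sec:classical}

\subsection{Representations of Small Degree}
The next lemma is read off from the tables of Hiss and Malle \cite{HM} and, in
defining characteristic, from those of L\"ubeck \cite{luebeck} together with
Steinberg's tensor product theorem; see also \cite{BHR}. Note that it concerns
linear representations of simple groups, not of their covering groups.

\begin{lem}
\label{lem:tables}
Let $H$ be a finite non-abelian simple group and let $W$ be a simple $kH$-module
of dimension $d$.
\begin{itemize}
\item[(a)] Let $p=2$ and $d\in\{3,5,7\}$. Then either $H$ is $\SL_d(q)$ or
$\SU_d(q)$ with $q$ even and $W$ is the natural module up to an automorphism of
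$H$, or $d=5$ and $H\cong\PSL_2(11)$.
\item[(b)] Let $p=3$. Then $d\neq2$. If $d=4$, then $H$ is $\PSL_2(5)$ or
$\PSL_2(3^f)$, and $H$ has no simple module of dimension $5$. If $d=8$, then $H$
preserves a non-degenerate symmetric bilinear form on $W$.
\end{itemize}
\end{lem}

For $H=\SU_d(q)$ as in part (a), we let $C\cong{\rm GU}_{d-1}(q)$ be the
stabilizer of a non-degenerate line. As a $C$-module, $W=W_1\oplus W_2$ with
$\dim W_1=1$, and $C$ has a central element which acts on $W_2$ as a scalar of
odd order $q+1$. Hence
\begin{equation}
\label{eqn:centre}
H^1(C,W_2)=H^1(C,\Lambda^2W_2)=0.
\end{equation}

\begin{lem}
\label{lem:H1}
Let $H$ and $W$ be as in Lemma \ref{lem:tables}(a), and let $E$ be $W$ or
$\Lambda^2W$.
\begin{itemize}
\item[(a)] If $H=\SL_d(q)$, then $H^1(H,E)=0$ unless $H=\SL_3(2)$, in which case
$\dim H^1(H,E)=1$.
\item[(b)] If $H=\PSL_2(11)$, then $H^1(H,\Lambda^2W)=0$.
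\item[(c)] If $H=\SU_d(q)$, then the restriction map $H^1(H,E)\to H^1(C,E)$ is
injective.
\item[(d)] If $d=7$, then $H^1(H,W)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is contained in \cite{bell}. In (b), $\Lambda^2W$ is the simple module
of dimension $10$, which is not in the principal block \cite{JLPW}.

(c). A class in $H^1(H,E)$ defines an action of $H$ on an affine space over $E$.
Let $S$ be the group of diagonal matrices in $H$ with respect to an orthonormal
basis. Since $|S|$ is odd and $E^S=0$, the group $S$ has a unique fixed point.
The stabilizers $C_1$ and $C_2$ of the first two coordinate lines are conjugate
to $C$ and contain $S$. If the class vanishes on $C$, then each $C_i$ has a fixed
point, which must be that of $S$. Now $C_1$ and $C_2$ are distinct maximal
subgroups of $H$ \cite{BHR}. So $H$ fixes this point and the class is zero.

(d). By (a), (c) and \eqref{eqn:centre}, it suffices to show that $H^1(C,W_1)=0$
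when $H=\SU_7(q)$. This holds because the perfect group $\SU_6(q)$ has odd index
in $C$ and acts trivially on $W_1$.
\end{proof}

\subsection{Symplectic and Orthogonal Groups}
In this subsection $p=2$, and $V$ is a non-degenerate symplectic or quadratic
space of even dimension. We call a subspace \emph{isotropic} if it is totally
isotropic in the first case and totally singular in the second. Let $H$ be a
subgroup of $\SP(V)$ or $\SO(V)$. A \emph{partner} of an isotropic submodule $W$
is an isotropic submodule which the bilinear form pairs perfectly with $W$.

\begin{lem}
\label{lem:partner}
If $H$ is not completely reducible on $\SP(V)$, respectively $\SO(V)$, then there
are a non-degenerate submodule $V'$ of $V$ and a simple isotropic submodule $W$
of $V'$ with no partner in $V'$.
\end{lem}

\begin{proof}
Suppose not, and consider a flag of non-zero isotropic submodules. Choose a
simple submodule $W$ of its smallest member and a partner $W'$, and put
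$V''=(W\oplus W')^\perp$. Each member $U$ of the flag equals
$W\oplus(U\cap V'')$. By induction on the dimension, the induced flag in $V''$
has an $H$-stable opposite flag. Adding $W'$ gives an $H$-stable flag opposite to
the original one. So $H$ is completely reducible.
\end{proof}

\begin{prop}
\label{prop:BC}
Let $p=2$ and let $G$ be simple of type $B_n$ or $C_n$, $n\geq2$. Then every
subgroup $H$ of $G$ that is semisimple on $\fg$ is $G$-cr.
\end{prop}

\begin{proof}
There is a bijective isogeny $G\to\SP(V)$ in type $B_n$ and $\SP(V)\to G$ in type
$C_n$, where $\dim V=2n$. We use it to regard $H$ as a subgroup of $\SP(V)$. If
the weights of $V$ are $\pm\varepsilon_i$, then the roots of $G$ are the
$\pm\varepsilon_i\pm\varepsilon_j$ together with the $\pm\varepsilon_i$ or the
$\pm2\varepsilon_i$. So one composition factor of $\fg$ is $V$ or its Frobenius
twist, and another is the simple module $E$ of highest weight
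$\varepsilon_1+\varepsilon_2$. Hence $V$ and $E$ are $H$-semisimple. Recall that
$E=K/(K\cap k\omega)$, where $K$ is the kernel of the contraction
$\Lambda^2V\to k$ and $\omega$ is the invariant bivector.

Suppose that $H$ is not $G$-cr, and take $W\subseteq V'$ as in
Lemma \ref{lem:partner}. Let $W'$ be a submodule complementary to
$W^\perp\cap V'$ in $V'$. It is simple and is paired perfectly with $W$. So it is
not isotropic, and hence it is non-degenerate. Let $W''$ be its orthogonal
complement in the non-degenerate module $W\oplus W'$. Then
$W''\cong W\cong (W')^*$. The submodule $W'\wedge W''\cong\gl(W')$ of $\Lambda^2V$
lies in $K$ and does not contain $\omega$, so it embeds in $E$. As $\dim W'$ is
even, this contradicts Lemma \ref{lem:modules}(b).
\end{proof}

By an \emph{orthogonal counterexample} we mean a finite subgroup $H$ of $\SO(V)$,
with $p=2$ and $\dim V$ even, which is semisimple on $\Lambda^2V$ and is not
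$\SO(V)$-cr.

\begin{prop}
\label{prop:orth}
Suppose that an orthogonal counterexample exists. Choose one with $\dim V$
minimal and, subject to this, with $|H|$ minimal. Then $H$ and $V$ are as in
Theorem \ref{thm:reduction}(B), and $\dim V\geq18$.
\end{prop}

\begin{proof}
Every proper normal subgroup of $H$ is $\SO(V)$-cr, so $H$ is perfect by (L3) and
Proposition \ref{prop:solvable}. Hence $H$ acts on any non-degenerate submodule
$V'$ through $\SO(V')$, and $\Lambda^2V'$ is semisimple. By
Lemma \ref{lem:partner} and minimality, $V$ has a simple isotropic submodule $W$
with no partner. Put $d=\dim W$ and let $P$ be the stabilizer of $W$ in $\SO(V)$.
The surjection
\begin{equation}
\label{eqn:levi}
\Lie P\to\gl(W)\oplus\so(W^\perp/W)
\end{equation}
of semisimple $H$-modules splits. In particular, $d$ is odd, by
Lemma \ref{lem:modules}(b).

Lift $(1_W,0)$ to an $H$-fixed element $x\in\Lie P$. It acts as $1$ on $W$ and on
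$V/W^\perp$, and as $0$ on $W^\perp/W$. Its generalized $1$-eigenspace $V_1$ is a
submodule with $V_1\cap W^\perp=W$ and $V_1+W^\perp=V$. So $V_1$ is
non-degenerate, and $V_1=V$ by minimality. Thus $\dim V=2d$, and $d\geq3$ since
$\SO_2$ is a torus. The isotropic complements to $W$ form an affine space over
$R_u(P)\cong\Lambda^2W$. This space has no $H$-fixed point, so it defines a
non-zero class $\xi\in H^1(H,\Lambda^2W)$.

Next we show that $H$ is simple. Let $N$ be a proper normal subgroup. Then $\xi$
vanishes on $N$, so $(\Lambda^2W)^N\neq0$ by the inflation-restriction sequence.
Hence $\Hom_N(W^*,W)\neq0$. The isomorphism classes of simple $N$-submodules of
$W$ form a single $H$-orbit, which is therefore closed under duality. Their
number and their common dimension divide $d$, so both are odd, and one of these
modules is self-dual. By Fong's Lemma \cite{fong}, a self-dual simple module of
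odd dimension in characteristic $2$ is trivial. So $N$ acts trivially on $W$, and
hence also on an $N$-stable isotropic complement. Thus $N=\{1\}$, and $H$ and
$V$ are as in (B).

It remains to exclude $d\in\{3,5,7\}$. By Lemmas \ref{lem:tables}(a) and
\ref{lem:H1}(a),(b), we need only consider $\SU_d(q)$ and $\SL_3(2)$.

Let $H=\SU_d(q)$. The projection $e\in\gl(W)$ onto $W_1$ along $W_2$ is fixed by
$C$. It acts on $\Lambda^2W=(W_1\otimes W_2)\oplus\Lambda^2W_2$ as the projection
onto the first summand. The obstruction to lifting $e$ to a $C$-fixed element of
$\Lie P$ is $e\cdot\xi|_C\in H^1(C,\Lambda^2W)$, and this vanishes because
\eqref{eqn:levi} splits. Together with \eqref{eqn:centre} this gives $\xi|_C=0$,
contrary to Lemma \ref{lem:H1}(c).

Let $H=\SL_3(2)$. By Lemma \ref{lem:H1}(a), $\xi$ is unique up to a scalar, so
the module $V$ is unique up to automorphisms of $H$. We can describe it as
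follows. The permutation module on the points of the Fano plane is
$F=k\oplus V_0$, where $V_0$ consists of the vectors with coordinate sum zero.
The module $V_0$ is indecomposable, since $\dim\End_H(F)=2$. It carries the
non-degenerate quadratic form $\sum_{i<j}x_ix_j$, and the complements of the
lines span a simple isotropic submodule of dimension $3$. So we may take $V=V_0$.
Now $\Lambda^2W\cong W^*$ is a direct summand of the semisimple module
$\Lambda^2V_0$, and hence of $\Lambda^2F$, which is a permutation module as
$p=2$. An element of order $4$ has Jordan blocks of sizes $1$, $2$ and $4$ only
on a permutation module, but it has a block of size $3$ on $W^*$. This
contradiction completes the proof.
\end{proof}

\subsection{Linear Groups}
Now let $p$ be arbitrary again. By a \emph{linear counterexample} we mean a
finite subgroup $\bar H$ of $\PGL(V)$, with $p^2\mid\dim V$, which is semisimple
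on $\psl(V)$ and is not $\PGL(V)$-cr. The relevance of $\psl(V)$ was pointed out
in \cite[Rem.~4.6(iii)]{BMRT}. The last step of the next proof is in the spirit
of Serre's converse theorems \cite{serre0}.

\begin{prop}
\label{prop:linear}
Suppose that a linear counterexample exists. Choose one with $n=\dim V$ minimal
and, subject to this, with $|\bar H|$ minimal. Let $H$ be the derived group of
the preimage of $\bar H$ in $\SL(V)$. Then $H$ and $V$ are as in
Theorem \ref{thm:reduction}(A), and $n\geq12$.
\end{prop}

\begin{proof}
By (L2) and Proposition \ref{prop:solvable}, applied to $\SL(V)/\mu_p$, the group
$\bar H$ is perfect. So $H$ is perfect and maps onto $\bar H$, and $V$ is not a
semisimple $H$-module.

Let $A$ be a proper submodule of $V$. The module
$\{x\in\Sl(V)\mid xV\subseteq A\}$ contains no non-zero scalar, so it embeds in
$\psl(V)$. Hence restriction gives a split surjection
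\begin{equation}
\label{eqn:restrict}
\{x\in\Sl(V)\mid xV\subseteq A\}\to\Sl(A)
\end{equation}
of semisimple modules. By Theorem \ref{thm:BMRT} for $\GL(A)$, the module $A$ is
semisimple. Dually, all proper quotients of $V$ are semisimple. As $V$ is not
semisimple, it has a unique maximal submodule and a unique minimal submodule.
The former is semisimple, so the two coincide. Thus there is a non-split exact
sequence
\[
0\to A\to V\to B\to0
\]
with $A$ and $B$ simple, of dimensions $a$ and $b$, say.

Suppose that $p$ divides $a$, and hence also $b$. Let $\fq$ be the stabilizer of
$A$ in $\Sl(V)$. The image of $\fq$ in $\gl(A)\oplus\gl(B)$ contains $(1_A,0)$.
By semisimplicity, the class of this element modulo scalars lifts to an
$H$-fixed element of $\fq/k\cdot1$. Since $H^1(H,k)=0$, this lifts in turn to an
$H$-fixed element of $\fq$. We obtain an endomorphism of $V$ acting on $A$ and
$B$ by different scalars, which is impossible. So $p\nmid ab$.

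Next we show that $\bar H$ is simple. Let $N$ be the preimage in $H$ of a proper
normal subgroup of $\bar H$. By minimality $V$ is $N$-semisimple, so
$\Hom_N(B,A)\neq0$ by the inflation-restriction sequence. Hence the isomorphism
classes $S_1,\dots,S_t$ of simple $N$-submodules of $V$ form one $H$-orbit. Write
$V=\bigoplus_iS_i\otimes E_i$ with $E_i=\Hom_N(S_i,V)$. The integer $t\dim S_1$
divides $a$, so it is prime to $p$, and therefore $p^2\mid\dim E_1$. The group $H$
acts on the algebra $\End_N(V)=\bigoplus_i\End(E_i)$, and the stabilizer $H_1$ of
$S_1$ acts on $\End(E_1)$ through a finite subgroup of $\PGL(E_1)$. The module
$\bigoplus_i\psl(E_i)$ is a subquotient of $\psl(V)$, so $H_1$ is semisimple on
$\psl(E_1)$, by Lemma \ref{lem:modules}(a). The $H_1$-stable subspace
$\Hom_N(S_1,A)$ of $E_1$ has no $H_1$-stable complement $E'$, for otherwise the
$H$-translates of $S_1\otimes E'$ would span a complement to $A$. So we have a
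linear counterexample in $\PGL(E_1)$. The minimality of $n$ gives $t\dim S_1=1$,
which means that $N$ consists of scalars. Thus $\bar H$ is simple, and $H$ and
$V$ are as in (A).

Finally, suppose that $n<12$, so that $(p,n)$ is $(2,4)$, $(2,8)$ or $(3,9)$. In
the first case, the isomorphism $\SL_4/\mu_2\cong\SO_6$ and (L2), (L3) give an
orthogonal counterexample of dimension $6$, contrary to
Proposition \ref{prop:orth}. In the other two cases $a$ and $b$ are coprime. A
scalar in the perfect group $H$ has determinant $1$ on both $A$ and $B$, so it is
trivial. Hence $H$ is simple. Replacing $V$ by $V^*$ if necessary, we may assume
that $a>b$. Lemma \ref{lem:tables} excludes $(a,b)=(5,3)$ for $p=2$, and $(7,2)$
and $(5,4)$ for $p=3$. The case $(7,1)$ for $p=2$ is excluded by
Lemma \ref{lem:H1}(d).

There remains the case $p=3$, $(a,b)=(8,1)$. By Lemma \ref{lem:tables}(b), $A$ is
an orthogonal module. Let $e_{ij}$ be the matrix units for an orthonormal basis,
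and put $x_{ij}=e_{ij}-e_{ji}\in\Sl(A)$. The tensor
$\sum_{i<j}x_{ij}\otimes x_{ij}$ is $H$-invariant. So if $x\mapsto\tilde x$ is an
$H$-equivariant section of \eqref{eqn:restrict}, then
$\sum_{i<j}x_{ij}\circ\tilde x_{ij}$ is an $H$-homomorphism $V\to A$. Its
restriction to $A$ is $\sum_{i<j}x_{ij}^2=-7\cdot1_A\neq0$. Hence $V$ splits, a
contradiction.
\end{proof}

\section{Proofs of the Main Theorems}
\label{sec:proofs}

\begin{thm}
\label{thm:simple}
Suppose that there is a counterexample for the simple group $G$. Then $G$ is one
of the groups in Theorem \ref{thm:conn}(a)--(c), and there is a linear or an
orthogonal counterexample over $k$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:perfect}, we may take the counterexample to be a perfect
subgroup $H$ of $G$. We go through the types in turn.

Let $G$ have type $A_{n-1}$. By Theorem \ref{thm:BMRT}, $G$ is of intermediate
type, so $p^2\mid n$. By (L2), the image of $H$ in $\PGL_n$ is a linear
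counterexample, and $n\geq12$ by Proposition \ref{prop:linear}.

Types $B_n$ and $C_n$ do not occur, by Theorem \ref{thm:BMRT} if $p$ is odd and by
Proposition \ref{prop:BC} if $p=2$.

Let $G$ have type $D_n$ with $n\geq4$, or $E_6$, $E_7$ or $E_8$. Suppose that $G$
is not of intermediate type. Then $\fg$ is isomorphic to $\Lie G_{\rm ad}$ or to
its dual, by (L1), so the image of $H$ is a counterexample for $G_{\rm ad}$.
Corollary \ref{cor:subsystems}(a) now gives a counterexample for a group of type
$A_7$ or $A_8$, which we have just excluded. Hence $p=2$ and $G$ is $\SO_{2n}$ or
a half-spin group. If $G=\SO_{2n}$, then $H$ is an orthogonal counterexample by
(L3), and $n\geq9$ by Proposition \ref{prop:orth}. If $G$ is a half-spin group,
then Corollary \ref{cor:subsystems}(b) gives a counterexample for a group of type
$A_{n-1}$. So $4\mid n$, $n\geq12$ and there is a linear counterexample.

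Finally, types $F_4$ and $G_2$ do not occur, by Corollary \ref{cor:subsystems}(c)
and the classical cases already treated.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:conn}]
Suppose that $H$ is semisimple on $\Lie D(G^0)$ but is not $G$-cr. By
Lemmas \ref{lem:noncon} and \ref{lem:finite}, we may assume that $H$ is finite and
not completely reducible on $G^0$. By \eqref{eqn:factors}, there is a simple
factor $G_1$ whose stabilizer $H_1$ in $H$ is not completely reducible on $G_1$.

We claim that $H_1$ is semisimple on $\Lie G_1$. If $G$ is connected, then $H_1=H$
and $\Lie G_1$ is a submodule of $\Lie DG$. If $D(G^0)$ is simply connected or
adjoint, then it is the direct product of its simple factors $G_i$. So
$\Lie D(G^0)=\bigoplus_i\Lie G_i$, and the claim follows from
Lemma \ref{lem:modules}(a).

Thus $H_1$ is a counterexample for $G_1$. By Theorem \ref{thm:simple}, $G_1$ is
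one of the groups in Theorem \ref{thm:conn}(a)--(c). In particular, it is neither
simply connected nor adjoint. This contradicts the hypothesis of either theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
If the conclusion of Theorem \ref{thm:conn} fails for some connected $G$, then the
preceding proof gives a counterexample for a simple factor of $G$. By
Theorem \ref{thm:simple} and Propositions \ref{prop:orth} and \ref{prop:linear},
there are $H$ and $V$ as in (A) or (B). Conversely, given such $H$ and $V$, take
$G=\SL(V)/\mu_p$ in case (A) and $G=\SO(V)$ in case (B). The image of $H$ in $G$
is not $G$-cr, and it is semisimple on $\fg$ by (L2) and (L3).
\end{proof}

\begin{rems}
(i). The classification of finite simple groups enters only through
Lemma \ref{lem:tables}. That lemma is not needed for Theorem \ref{thm:main} if all
simple factors are of classical type or of type $E_6$, since
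Corollary \ref{cor:subsystems}(a) excludes types $A_n$, $D_n$ and $E_6$ outright.

(ii). Proposition \ref{prop:solvable} with $N=\{1\}$ and Lemma \ref{lem:noncon}
show that a finite $p$-solvable subgroup of $G$ which is semisimple on
$\Lie D(G^0)$ is $G$-cr. This holds for every reductive group $G$, including those
left out of Theorems \ref{thm:main} and \ref{thm:conn}.

(iii). The first groups in Theorem \ref{thm:conn}(a) and (b) for which the
question remains open are $\SL_{12}/\mu_2$ and $\SO_{18}$ in characteristic $2$.
\end{rems}

\end{document}
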